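\documentclass{amsart}
\usepackage{amssymb}
\title[Stable rank and comparison for group $C^*$-algebras]{On the stable
rank and the failure of comparison for group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{abstract}
Let $H$ be any countable non-amenable group. We show that the reduced
$C^*$-algebra of the wreath product $\Z\wr H$ does not have strict
comparison, and that its radius of comparison is infinite. For amenable
groups, we show that the stable rank of the group $C^*$-algebra is not
controlled by the finite-dimensional representations. Each of the values
$2,3,\dots,\infty$ occurs for a group with no non-trivial finite-dimensional
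unitary representation, and the discrepancy is unbounded even among finitely
generated solvable groups. Both results come from a lower bound for the
stable rank of algebras of operator fields over products of balls.
\end{abstract}

\maketitle

\section{Introduction}

When Rieffel [\textbf{19}] defined the stable rank of a $C^*$-algebra, he
asked how to read it off from the group in the case of a Lie group
$C^*$-algebra. The answers found since then, for Lie groups and for discrete
groups, share one feature: large rank comes from finite-dimensional
representations. Write $\widehat G_m$ for the space of $m$-dimensional
irreducible unitary representations of $G$. Sudo and Takai [\textbf{22}]
showed that $\widehat G_1$ governs the stable rank for solvable Lie groups of
type I. Ng and Sudo [\textbf{13}] proved that
\[
sr(C(\widehat G_1))\le sr(C^*(G))\le sr(C(\widehat G_1))+1
\]
when $G$ is finitely generated, torsion-free and two-step nilpotent. Brown
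[\textbf{3}] proved that, for a CCR algebra of finite topological dimension,
any stable rank above $2$ is accounted for by finite-dimensional
representations.

If $G$ is not amenable, then $C_r^*(G)$ has no finite-dimensional
representations, and the same principle predicts that it shows no
high-dimensional behaviour. This is now expressed by \emph{strict
comparison}, that is, almost unperforation of the Cuntz semigroup. Strict
comparison was established for free groups and many others by Amrutam, Gao,
Kunnawalkam Elayavalli and Patchell [\textbf{1}], and for further classes in
[\textbf{17}], [\textbf{18}] and [\textbf{6}]. Seth and Vilalta [\textbf{21}]
discuss the problem of determining which non-amenable groups have it. Their
results cover, for instance, the direct product of the free group $F_2$ with
any countable abelian group. We know of no earlier example of a non-amenable
group for which it fails.

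We show that the principle is false on both sides of the amenability divide.
Our first result is

\begin{thm}
Let $G$ be a countable group with an abelian normal subgroup $N$. Suppose
that $H=G/N$ is not amenable and that $N$ contains a non-zero free
$\Z H$-module. Then there are positive elements $k_1,k_2,\dots$ in
$M_2(C_r^*(G))$ such that
\begin{enumerate}
\item $1\precsim k_i\oplus k_i$ for every $i$,
\item $1\not\precsim k_1\oplus\dots\oplus k_j$ for every $j$.
\end{enumerate}
Consequently $C_r^*(G)$ does not have strict comparison, its radius of
comparison is infinite, and it is neither pure nor $\mathcal Z$-stable.
\end{thm}

\noindent The theorem applies to $G=\Z\wr H$ for every countable non-amenable
$H$, and in particular to the three-generated torsion-free group
$\Z\wr F_2$. Conditions (1) and (2) also rule out the corona factorization
property, in the Cuntz semigroup form of [\textbf{16}].

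Our second result concerns amenable groups. All representations below are
unitary.

\begin{thm}
Let $n\in\{2,3,\dots,\infty\}$.
\begin{enumerate}
\item There is a countable metabelian group $G$ such that $\widehat G_1$ is a
Cantor set, $\widehat G_m$ is empty for $m\ge2$, and
$sr(C^*(G))=acsr(C^*(G))=n$.
\item There is a countable amenable group $G$ with no non-trivial
finite-dimensional representation such that $sr(C^*(G))=acsr(C^*(G))=n$.
\item If $n$ is finite, there is a finitely generated solvable group $G$ such
that $\dim\widehat G_m\le1$ for all $m$ and $sr(C^*(G))\ge n$.
\item If $n$ is finite, there is a finitely generated amenable group $G$ with
no non-trivial finite-dimensional representation such that
$sr(C^*(G))\ge n$.
\end{enumerate}
\end{thm}

\noindent Thus the theorem of Ng and Sudo fails by an arbitrary amount once
``two-step nilpotent'' is relaxed to ``solvable'', even if all the spaces
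$\widehat G_m$ are taken into account. The missing contribution is the rank of
an abelian normal subgroup as a module over the quotient. Lemmas 2.2 and 2.3
below show that if $N$ contains a free $\Z[G/N]$-module of rank $r$, then
\[
sr(C_r^*(G))\ge\lfloor r/2\rfloor+1 .
\]

The main tool in [\textbf{13}] is an upper bound for the stable rank of an
algebra of operator fields over a finite-dimensional space. Both of our
theorems rest on a lower bound, in which the base space and the fibres may be
infinite-dimensional. Let $B_n$ be the closed unit ball of $\C^n$.

\begin{thm}
Let $I$ be a non-empty countable set, and let $X=(B_n)^I$ with the product
topology. Let $\A$ be a $C^*$-algebra of bounded, strongly continuous operator
fields $X\to B(\ell^2(I))$ that contains the identity and the diagonal fields
$z_1,\dots,z_n$ given by
\[
z_j(x)\delta_i=x_{i,j}\,\delta_i .
\]
Then no $a\in\A^n$ with $\|a-(z_1,\dots,z_n)\|<1$ belongs to $Lg_n(\A)$. In
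particular, $sr(\A)\ge n+1$.
\end{thm}

The idea of preserving a topological obstruction by placing independent
copies of it on a product space is due to Villadsen [\textbf{24}],
[\textbf{25}]. Giol and Kerr [\textbf{8}] and Hirshberg and Phillips
[\textbf{9}] applied it to shifts over amenable groups; see [\textbf{5}] for
recent work relating comparison to mean dimension. Those arguments use
characteristic classes. Theorem 1.3 uses a fixed point argument, and its
application to crossed products needs no F{\o}lner sets. It is essential that
our actions are not minimal, since free minimal $\Z^d$-actions give stable
rank one whatever their mean dimension [\textbf{11}]. Lemma 2.4 is a
topological version of the Ornstein--Weiss doubling map [\textbf{15}]. Its
device of storing a paradoxical matching in the symbols of a configuration is
adapted from Bartholdi [\textbf{2}]. The closest earlier result that we know
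on wreath products is that of Eckhardt and Wu [\textbf{4}], who show that
groups such as $\Z\wr\Z$ have $C^*$-algebras of infinite nuclear dimension.

Two questions are left open. The groups of Theorem 1.1 have an infinite
abelian normal subgroup, so the theorem says nothing about $C^*$-simple
groups. In Theorem 1.2 (3) and (4) we obtain only lower bounds, and the size
of our generating sets grows with $n$. We do not know whether the
$C^*$-algebra of a finitely generated amenable group can have infinite stable
rank.

For background on stable rank see [\textbf{19}] and [\textbf{14}], on
comparison see [\textbf{20}] and [\textbf{23}], and on induced representations
see [\textbf{7}].

Throughout, groups are countable and discrete, and $J=[-1,1]$. Let $\A$ be a
unital $C^*$-algebra. We regard $a\in\A^n$ as a column, so that
$\|a\|=\|a^*a\|^{1/2}$. The set $Lg_n(\A)$ consists of the columns for which
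$a^*a$ is invertible, and $sr(\A)$ is the least $n$ for which $Lg_n(\A)$ is
dense. The absolute connected stable rank is $acsr(\A)=sr(C[0,1]\otimes\A)$.
For positive matrices over $\A$, we write $a\precsim b$ if $a$ is a norm limit
of elements $r^*br$, and $[a]$ for the Cuntz class of $a$. Strict comparison
means that $(m+1)[a]\le m[b]$ implies $[a]\le[b]$. The radius of comparison
[\textbf{23}] is the infimum of the numbers $r\ge0$ such that $a\precsim b$
whenever $d_\tau(a)+r<d_\tau(b)$ for all normalized $2$-quasitraces $\tau$.

\section{Main results}

Stable rank does not increase on passing to a quotient, and the stable rank of
an inductive limit is at most the supremum of the stable ranks of its terms
([\textbf{19}], Theorems 4.3 and 5.1). For upper bounds we also need the
following result of Brown ([\textbf{3}], Theorem 3.9).

\begin{thm}
Let $\A$ be a separable $C^*$-algebra all of whose irreducible representations
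are finite-dimensional. Let $d_m$ be the covering dimension of the space of
$m$-dimensional irreducible representations, with $d_m=0$ if this space is
empty. Then
\[
sr(\A)=\sup_m\left\lceil\frac{2m-1+d_m}{2m}\right\rceil .
\]
\end{thm}

\begin{proof}[Proof of Theorem 1.3]
Put $z=(z_1,\dots,z_n)$ and $b=a-z$, and let $c=\|b\|<1$. For $x\in X$, regard
$z(x)$ and $b(x)$ as operators from $\ell^2(I)$ to $\ell^2(I,\C^n)$. Thus
$(z(x)v)_i=v_ix_i$. We will find a point $x$ at which $z(x)+b(x)$ is not
injective. This is impossible if $a\in Lg_n(\A)$.

For $u\in\ell^2(I,\C^n)$, let $|u|\in\ell^2(I,\R)$ be the vector of Euclidean
norms $(|u_i|)_{i\in I}$. Fix $w\in\ell^2(I,\R)$ with $w_i>0$ for all $i$. For
each $x\in X$, the map
\[
T_x(v)=w+|b(x)v|
\]
from $\ell^2(I,\R)$ to itself has Lipschitz constant at most $c$. It therefore
has a unique fixed point $v(x)$, and
\begin{equation}\label{eq:dom}
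v(x)_i>|(b(x)v(x))_i|\qquad\text{for all } i\in I.
\end{equation}
For $x,x'\in X$ we have
\begin{align*}
\|v(x')-v(x)\|&\le\|T_{x'}(v(x'))-T_{x'}(v(x))\|+\|T_{x'}(v(x))-T_x(v(x))\|\\
&\le c\,\|v(x')-v(x)\|+\|(b(x')-b(x))v(x)\| .
\end{align*}
Since $b$ is bounded and strongly continuous, it follows that both
$x\mapsto v(x)$ and $x\mapsto b(x)v(x)$ are norm continuous.

By \eqref{eq:dom}, the formula
\[
\Psi(x)_i=-\frac{(b(x)v(x))_i}{v(x)_i}
\]
defines a map $\Psi:X\to X$. It is continuous, because each of its coordinates
is. The space $X$ is a compact convex subset of the locally convex space
$(\C^n)^I$, so the Schauder--Tychonoff theorem gives $x\in X$ with
$\Psi(x)=x$. At this point,
\[
v(x)_i\,x_i+(b(x)v(x))_i=0\qquad\text{for all } i\in I.
\]
Hence the non-zero vector $v(x)$ lies in the kernel of $z(x)+b(x)$.
\end{proof}

Suppose that a group $H$ acts on a compact space $X$, and let $f:X\to J^r$ be
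continuous. Define
\[
\widetilde f:X\to(J^r)^H,\qquad \widetilde f(x)_h=f(hx).
\]
This map is equivariant for the shift action $(hy)_g=y_{gh}$. We call $f$
\emph{independent} if $\widetilde f$ has a continuous right inverse. The right
inverse is not required to be equivariant. Deleting coordinates from an
independent map leaves it independent.

In the next two lemmas, $N$ is an abelian normal subgroup of a group $G$,
written additively, and $H=G/N$. The group $H$ acts on $N$ by conjugation, and
on the dual group $\widehat N$ by $(h\chi)(w)=\chi(h^{-1}w)$. We identify
$C(\widehat N)$ with the subalgebra $C^*(N)$ of $C_r^*(G)$. We also identify
$\R^{2n}$ with $\C^n$, so that $B_n\subseteq J^{2n}$.

\begin{lem}
Let $f:\widehat N\to J^{2n}$ be independent, and regard $f$ as an element of
$C_r^*(G)^n$. Then no $a\in C_r^*(G)^n$ with $\|a-f\|<1$ belongs to
$Lg_n(C_r^*(G))$. In particular, $sr(C_r^*(G))\ge n+1$.
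\end{lem}

\begin{proof}
Write $g\mapsto\bar g$ for the quotient map $G\to H$, and choose a section
$s:H\to G$. For $\chi\in\widehat N$, the representation of $G$ induced from
$\chi$ acts on $\ell^2(H)$ by
\[
\pi_\chi(g)\delta_h=\chi\bigl(s(\bar gh)^{-1}g\,s(h)\bigr)\,\delta_{\bar gh}.
\]
Since $N$ is amenable and induction preserves weak containment, $\pi_\chi$
extends to $C_r^*(G)$. The field $\chi\mapsto\pi_\chi(a)$ is strongly
continuous for $a\in G$, and hence for all $a\in C_r^*(G)$. For $w\in N$ the
formula reads $\pi_\chi(w)\delta_h=(h\chi)(w)\delta_h$. Therefore
\[
\pi_\chi(\varphi)\delta_h=\varphi(h\chi)\delta_h
\qquad\text{for all }\varphi\in C(\widehat N).
\]

Let $\sigma$ be a continuous right inverse of $\widetilde f$, restricted to
$(B_n)^H$. Then $a\mapsto(\pi_{\sigma(y)}(a))_y$ is a unital
$*$-homomorphism from $C_r^*(G)$ onto an algebra of strongly continuous
operator fields over $(B_n)^H$. Since $f(h\sigma(y))=y_h$, it sends $f$ to
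$(z_1,\dots,z_n)$. It is contractive and preserves $Lg_n$, so Theorem 1.3
applies.
\end{proof}

\begin{lem}
Let $K$ be a finite subgroup of $H$, and let $V\cong\Z^{r|K|}$ be a
$K$-invariant subgroup of $N$ on which $K$ acts faithfully. Suppose that the
sum $N_0$ of the subgroups $hV$, $hK\in H/K$, is direct. Then there is an
independent map $\widehat N\to J^r$.
\end{lem}

\noindent When $K$ is trivial, the hypothesis says that $N$ contains a free
$\Z H$-module of rank $r$.

\begin{proof}
The vector space $V^*=\operatorname{Hom}(V,\R)$ has dimension $r|K|$. Since
$K$ acts faithfully and linearly, there are points of $V^*$ with trivial
stabilizer arbitrarily close to $0$. The map $e:V^*\to\widehat V$,
$e(\lambda)=\exp(2\pi i\lambda)$, is $K$-equivariant and is injective near
$0$. Hence there is a closed cube $D\subseteq V^*$ of full dimension such that
$(k,\lambda)\mapsto e(k\lambda)$ is injective on $K\times D$. Fix a
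homeomorphism $\lambda\mapsto(\lambda_k)_{k\in K}$ from $D$ onto $(J^r)^K$. By
the Tietze theorem there is a continuous map $f_0:\widehat V\to J^r$ with
\[
f_0(e(k\lambda))=\lambda_k\qquad(k\in K,\ \lambda\in D).
\]
We show that $f(\chi)=f_0(\chi|_V)$ is independent.

Write $H$ as a disjoint union of cosets $Kt$, $t\in T$, so that
$N_0=\bigoplus_{t\in T}t^{-1}V$. Fix a $\Q$-linear projection
$q:N\otimes\Q\to N_0\otimes\Q$. Given $y\in(J^r)^H$, let $\lambda^t\in D$ be
the point with coordinates $(y_{kt})_{k\in K}$. Let
$\Lambda_y:N_0\otimes\Q\to\R$ be the $\Q$-linear map with
$\Lambda_y(t^{-1}v)=\lambda^t(v)$ for $v\in V$ and $t\in T$. Define
$\sigma(y)\in\widehat N$ by
\[
\sigma(y)(w)=\exp\bigl(2\pi i\,\Lambda_y(q(w\otimes1))\bigr).
\]
For each $w$, this is a continuous function of finitely many coordinates of
$y$, so $\sigma$ is continuous. The restriction of $kt\,\sigma(y)$ to $V$ is
$e(k\lambda^t)$. Hence $f(kt\,\sigma(y))=\lambda^t_k=y_{kt}$, and $\sigma$ is
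a right inverse of $\widetilde f$.
\end{proof}

The next lemma is the only place where non-amenability is used.

\begin{lem}
If $H$ is not amenable, then for every $r\ge1$ there is an independent map
$\phi:J^H\to J^r$.
\end{lem}

\begin{proof}
By F{\o}lner's criterion, there are a finite set $S_0\subseteq H$ and
$\epsilon>0$ such that $|S_0F|\ge(1+\epsilon)|F|$ for all finite
$F\subseteq H$. A suitable power $S$ of $S_0$ then satisfies $|SF|\ge r|F|$
for all finite $F$. Join each pair $(i,h)\in\{1,\dots,r\}\times H$ to the
points of $Sh$. Hall's marriage theorem, in its version for families of finite
sets, gives elements $s_i(h)\in S$ such that
\[
(i,h)\longmapsto s_i(h)h
\]
is injective. Put $\ell(h)=(s_1(h),\dots,s_r(h))\in S^r$.

Choose pairwise disjoint, non-degenerate closed intervals $J_\ell\subseteq J$,
indexed by $\ell\in S^r$. Choose a continuous map $\rho:J\to J$ that sends
each $J_\ell$ homeomorphically onto $J$, and a continuous partition of unity
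$(\theta_\ell)$ on $J$ with $\theta_\ell=1$ on $J_\ell$. For
$1\le i\le r$ define
\[
\phi_i(x)=\sum_{\ell=(\ell_1,\dots,\ell_r)\in S^r}
\theta_\ell(x_{1_H})\,\rho(x_{\ell_i}) .
\]
Then $\phi=(\phi_1,\dots,\phi_r)$ is a continuous map from $J^H$ to $J^r$.

Given $y\in(J^r)^H$, define $x\in J^H$ as follows. Let $x_g$ be the unique
point of $J_{\ell(g)}$ with
\[
\rho(x_g)=
\begin{cases}
y_{h,i}&\text{if } g=s_i(h)h,\\
0&\text{if $g$ is not of this form.}
\end{cases}
\]
This is well defined by the injectivity above, and $x$ depends continuously on
$y$. Since $x_h\in J_{\ell(h)}$, we get
\[
\phi_i(hx)=\sum_\ell\theta_\ell(x_h)\,\rho(x_{\ell_ih})
=\rho(x_{s_i(h)h})=y_{h,i}.
\]
So $y\mapsto x$ is a right inverse of $\widetilde\phi$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Put $\A=C_r^*(G)$. By Lemma 2.3 with $K$ trivial, there is an independent map
$t_0:\widehat N\to J$. By Lemma 2.4 there is an independent map
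$\phi:J^H\to J^4\times J$. Define $f_i:\widehat N\to J^4\subseteq\C^2$ and
$t_i:\widehat N\to J$ recursively by
\[
(f_i,t_i)=\phi\circ\widetilde t_{i-1}\qquad(i\ge1).
\]
Let $F_j=(f_1,\dots,f_j,t_j)$ and $F_0=t_0$. Since $\widetilde t_{j-1}$ is
equivariant,
\[
\widetilde F_j=(\mathrm{id}\times\widetilde\phi)\circ\widetilde F_{j-1}.
\]
By induction every $F_j$ is independent. Hence so is
$(f_1,\dots,f_j):\widehat N\to J^{4j}$.

Regard $f_i$ as a column in $C(\widehat N)^2$, and set
\[
u_i=\frac{f_i}{\max(|f_i|,2^{-i})},\qquad
k_i=1_2-u_iu_i^*,\qquad
g_i=f_i-2^{-i}u_i .
\]
As $|u_i|\le1$, the element $k_i\in M_2(C(\widehat N))\subseteq M_2(\A)$ is
positive. At points where $|f_i|\le2^{-i}$ we have $g_i=0$. At all other
points, $u_i$ is a unit vector and $g_i$ is a multiple of it. Therefore
\begin{equation}\label{eq:orth}
k_ig_i=0 .
\end{equation}

Let $\xi$ be the column with entries $1,0,0,1$. Then
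\[
\xi^*(k_i\oplus k_i)\xi=\operatorname{Tr}(k_i)=2-|u_i|^2\ge1 .
\]
This proves (1).

For (2), fix $j$ and put $k=k_1\oplus\dots\oplus k_j$. Let $f,g\in\A^{2j}$ be
the columns obtained by stacking $f_1,\dots,f_j$ and $g_1,\dots,g_j$. Then
\[
\|f-g\|^2\le\sum_{i=1}^j4^{-i}<\frac13 .
\]
Suppose that $1\precsim k$. Then $r^*kr$ is invertible for some column
$r\in\A^{2j}$, and after multiplying $r$ on the right by $(r^*kr)^{-1/2}$ we
may assume that $r^*kr=1$. The column $c=k^{1/2}r$ satisfies $c^*c=1$, and
$c^*g=0$ by \eqref{eq:orth}. So $a=g+\frac13c$ satisfies
\[
a^*a=g^*g+\tfrac19,\qquad
\|a-f\|\le\frac1{\sqrt3}+\frac13<1 .
\]
Thus $a\in Lg_{2j}(\A)$ lies at distance less than $1$ from the independent
map $f$, contrary to Lemma 2.2. This proves (2).

Finally, put $y_j=k_1\oplus\dots\oplus k_j$. By (1) and (2),
\[
j[1]\le2[y_j]\qquad\text{and}\qquad[1]\not\le[y_j].
\]
The case $j=3$ shows that strict comparison fails. Moreover $d_\tau(1)=1$ and
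$d_\tau(y_j)\ge j/2$ for every normalized $2$-quasitrace $\tau$. Since $j$ is
arbitrary, the radius of comparison is infinite. Pure $C^*$-algebras have
strict comparison by definition, and $\mathcal Z$-stable ones have it by
[\textbf{20}], Theorem 4.5. So $\A$ is neither pure nor $\mathcal Z$-stable.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Suppose first that $n=p+1$ is finite. Let $\zeta=e^{\pi i/3}$, and let
$K=\langle\kappa\rangle$ be cyclic of order $6$. Let $\kappa$ act on
\[
V=\Z[\zeta]^{6p}\cong\Z^{12p}
\]
by multiplication by $\zeta$. No non-trivial element of $K$ fixes a non-zero
vector of $V\otimes\R$. Also $(\kappa-1)V=V$, because $\zeta-1=\zeta^2$ is a
unit. For an amenable group $H$ containing $K$, put
\[
N=\Z H\otimes_{\Z K}V=\bigoplus_{hK\in H/K}hV,\qquad G=N\rtimes H .
\]
Then $G$ is amenable, and it is finitely generated if $H$ is. We establish
three facts about $G$ and then choose $H$.

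\smallskip
\noindent\emph{(a) We have $sr(C^*(G))\ge p+1$.}
The rank of $V$ is $2p|K|$, so Lemma 2.3 gives an independent map
$\widehat N\to J^{2p}$. Now apply Lemma 2.2.

\smallskip
\noindent\emph{(b) If $\kappa$ lies in every subgroup of finite index in $H$,
then every finite-dimensional representation of $G$ is trivial on $N$.}
The restriction of such a representation to $N$ is a direct sum of characters,
each with a finite $H$-orbit. If $\chi$ is one of them, its stabilizer has
finite index, and so contains $h\kappa h^{-1}$ for every $h\in H$. Hence
$\chi$ is trivial on $(h\kappa h^{-1}-1)hV=hV$ for every $h$. So $\chi$ is
trivial.

\smallskip
\noindent\emph{(c) If $H$ is locally finite, then $acsr(C^*(G))\le p+1$.}
The group $G$ is an increasing union of subgroups $G_L=N_L\rtimes L$, where
$L$ is a finite subgroup of $H$ containing $K$ and
$N_L=\bigoplus_{gK\in L/K}gV$. It is enough to prove the estimate for each
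$G_L$.

Let $P$ be a subgroup of $L$, and let $Y_P$ be the group of $P$-fixed points
in the torus $\widehat{N_L}$. Its dimension equals that of the space of
$P$-fixed vectors in $N_L\otimes\R$. The group $P$ permutes the $|L|/6$
summands $gV\otimes\R$. An orbit of summands with non-trivial stabilizer
contributes no non-zero fixed vector. A free orbit contributes a space of
dimension $12p$, and there are at most $[L:P]/6$ free orbits. Hence
\begin{equation}\label{eq:fix}
\dim Y_P\le2p\,[L:P].
\end{equation}

By Mackey's description of the dual of a semidirect product ([\textbf{7}],
Chapter 6), every irreducible representation of $G_L$ is induced from a
representation $\chi\otimes\tau$ of $N_L\rtimes P$. Here
$\chi\in\widehat{N_L}$, the group $P$ is the stabilizer of $\chi$, and $\tau$
is an irreducible representation of $P$. The induced representation has
dimension $m=[L:P]\dim\tau$, and it determines the $L$-orbit of $\chi$.

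Fix $P$ and $\tau$. The characters with stabilizer exactly $P$ form an open
subset of $Y_P$. Each of them has a compact neighbourhood in this subset that
meets every $L$-orbit at most once. Induction maps such a neighbourhood
continuously and injectively, hence homeomorphically, into the separable
metrizable space $(\widehat{G_L})_m$. As $P$ and $\tau$ vary, countably many
of these compact images cover $(\widehat{G_L})_m$. The countable sum theorem
and \eqref{eq:fix} now give
\[
\dim(\widehat{G_L})_m\le2pm .
\]
The algebra $C[0,1]\otimes C^*(G_L)$ therefore has $d_m\le2pm+1$ in the
notation of Theorem 2.1, and
\[
acsr(C^*(G_L))\le\sup_m\left\lceil\frac{2m+2pm}{2m}\right\rceil=p+1 .
\]
This proves (c). Since $sr\le acsr$, facts (a) and (c) show that
\[
sr(C^*(G))=acsr(C^*(G))=n\qquad\text{whenever $H$ is locally finite.}
\]

\smallskip
For (1), take $H=\Q/\Z$. Then $G$ is metabelian. As $H$ is divisible, it has
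no proper subgroup of finite index. By (b), the finite-dimensional irreducible
representations of $G$ are the characters of $\Q/\Z$, and these form a Cantor
set.

For (2), take for $H$ the group of finitely supported even permutations of
$\mathbb N$. It is infinite, simple and locally finite, so it has no proper
subgroup of finite index. It has no non-trivial finite-dimensional
representation either, since the least degree of a non-trivial representation
of the alternating group of degree $d$ tends to infinity with $d$. Now apply
(b).

If $n=\infty$, use the same groups $H$ and let $V$ be a countably infinite
direct sum of copies of $\Z[\zeta]$. The proof of (b) is unchanged. For each
finite $p$, the group constructed above is a quotient of the new one, so both
ranks are infinite.

For (3), let $D$ be the dihedral group of order $24$, and let $H=D\wr\Z$. Let
$K$ be the commutator subgroup of the copy $D_0$ of $D$ at the origin; it is
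cyclic of order $6$. The group $G$ is finitely generated and solvable. In a
finite quotient of $H$, the image of $D_0$ equals the image of some other copy
$D_j$, which commutes with $D_0$. So this image is abelian. Thus $K$ lies in
every subgroup of finite index, and (b) applies. Finitely generated linear
groups are residually finite by Malcev's theorem, so every finite-dimensional
representation of $G$ factors through $(D/[D,D])\wr\Z$. An $m$-dimensional
irreducible representation of this last group is induced from a character of
the base group of least period $m$, extended to its stabilizer. There are
finitely many such characters, and the extensions of each form a circle. Hence
$\dim\widehat G_m\le1$ for all $m$, while $sr(C^*(G))\ge n$ by (a).

For (4), let $H$ be the commutator subgroup of the topological full group of
an infinite minimal subshift. This group is finitely generated, infinite and
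simple, and it contains a copy of every finite alternating group
[\textbf{12}]. It is amenable by [\textbf{10}]. It has no proper subgroup of
finite index, and so, by Malcev's theorem, no non-trivial finite-dimensional
representation. Facts (a) and (b) finish the proof.
\end{proof}

\section*{References}

\newcounter{refno}
\begin{list}{\textbf{\arabic{refno}}}{\usecounter{refno}}

\item \textsc{T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell},
`Strict comparison in reduced group $C^*$-algebras',
\emph{Invent. Math.}, 242, (2025), 639--657.

\item \textsc{L. Bartholdi},
`Gardens of Eden and amenability on cellular automata',
\emph{J. Eur. Math. Soc.}, 12, (2010), 241--248.

\item \textsc{L. G. Brown},
`On higher real and stable ranks for CCR $C^*$-algebras', arXiv:0708.3072.

\item \textsc{C. Eckhardt and J. Wu},
`Nuclear dimension and virtually polycyclic groups', arXiv:2408.07223.

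\item \textsc{G. A. Elliott and Z. Niu},
`Mean dimension and radius of comparison', arXiv:2610.11143.

\item \textsc{F. Flores, M. Klisse, M. \'O Cobhthaigh and M. Pagliero},
`Pureness and stable rank one for reduced twisted group $C^*$-algebras of
certain group extensions', arXiv:2601.19758.

\item \textsc{G. B. Folland},
\emph{A course in abstract harmonic analysis}, (CRC Press, Boca Raton, 1995).

\item \textsc{J. Giol and D. Kerr},
`Subshifts and perforation',
\emph{J. Reine Angew. Math.}, 639, (2010), 107--119.

\item \textsc{I. Hirshberg and N. C. Phillips},
`Radius of comparison and mean cohomological independence dimension',
\emph{Adv. Math.}, 406, (2022), 108563.

\item \textsc{K. Juschenko and N. Monod},
`Cantor systems, piecewise translations and simple amenable groups',
\emph{Ann. of Math. (2)}, 178, (2013), 775--787.

\item \textsc{C. G. Li and Z. Niu},
`Stable rank of $C(X)\rtimes\Gamma$', arXiv:2008.03361.

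\item \textsc{H. Matui},
`Some remarks on topological full groups of Cantor minimal systems',
\emph{Internat. J. Math.}, 17, (2006), 231--251.

\item \textsc{P. W. Ng and T. Sudo},
`On the stable rank of algebras of operator fields over metric spaces',
arXiv:math/0205119.

\item \textsc{V. Nistor},
`Stable range for tensor products of extensions of $K$ by $C(X)$',
\emph{J. Operator Theory}, 16, (1986), 387--396.

\item \textsc{D. Ornstein and B. Weiss},
`Entropy and isomorphism theorems for actions of amenable groups',
\emph{J. Analyse Math.}, 48, (1987), 1--141.

\item \textsc{E. Ortega, F. Perera and M. R{\o}rdam},
`The corona factorization property, stability, and the Cuntz semigroup of a
$C^*$-algebra', \emph{Int. Math. Res. Not.}, (2012), 34--66.

\item \textsc{N. Ozawa},
`Proximality and selflessness for group $C^*$-algebras', arXiv:2508.07938.

\item \textsc{S. Raum, H. Thiel and E. Vilalta},
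`Strict comparison for twisted group $C^*$-algebras', arXiv:2505.18569.

\item \textsc{M. A. Rieffel},
`Dimension and stable rank in the $K$-theory of $C^*$-algebras',
\emph{Proc. London Math. Soc. (3)}, 46, (1983), 301--333.

\item \textsc{M. R{\o}rdam},
`The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras',
\emph{Internat. J. Math.}, 15, (2004), 1065--1084.

\item \textsc{A. Seth and E. Vilalta},
`Continuous functions over a pure $C^*$-algebra', arXiv:2602.14809.

\item \textsc{T. Sudo and H. Takai},
`Stable rank of the $C^*$-algebras of solvable Lie groups of type I',
\emph{J. Operator Theory}, 38, (1997), 67--86.

\item \textsc{A. S. Toms},
`Flat dimension growth for $C^*$-algebras',
\emph{J. Funct. Anal.}, 238, (2006), 678--708.

\item \textsc{J. Villadsen},
`Simple $C^*$-algebras with perforation',
\emph{J. Funct. Anal.}, 154, (1998), 110--116.

\item \textsc{J. Villadsen},
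`On the stable rank of simple $C^*$-algebras',
\emph{J. Amer. Math. Soc.}, 12, (1999), 1091--1102.

\end{list}

\end{document}
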